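\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pty}{par}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathrm D}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{The Number of Variables in Logarithmic-Depth\\
Definitions of Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda(k)$ be the least number of variables with which first order
logic with counting defines every $n$-vertex graph of treewidth $k$ in
quantifier rank $O(\log n)$. Levet, Rombach, and Sieger showed that
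$\lambda(k)\le 3k+5$ and asked to close the gap to the $k+1$ variables that
suffice if the rank is unrestricted. We prove that neither end of this gap
is the truth: $9k/4-O(1)\le\lambda(k)\le(3-c)k+O(1)$ for an absolute
constant $c>0$. With between $2k+O(1)$ and $9k/4-O(1)$ variables, the
worst-case rank is $\Theta(\sqrt n)$.

The upper bound cannot be obtained by pebbling the bags of a shallow tree
decomposition. We show that Spoiler can split a graph along a separator
while keeping fewer pebbles than the separators involved have vertices.
\end{abstract}

\section{Introduction}

We consider the logic $C^m$, that is, first order logic with $m$ variables
and counting quantifiers. A sentence \emph{defines} a graph $G$ if its
models among graphs are exactly the isomorphic copies of $G$. Let
$\D^m(n,k)$ be the least $r$ such that every graph of order $n$ and
treewidth at most $k$ is defined by a sentence of $C^m$ of quantifier rank
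at most $r$. Up to an additive $O(m)$, this is the number of rounds in which
the $(m-1)$-dimensional Weisfeiler--Leman algorithm identifies all these
graphs \cite{CFI}. Logarithmic rank is of special interest because it makes
the algorithm an efficient parallel isomorphism test \cite{GV}. We therefore
set
$$\lambda(k)=\min\{m:\ \D^m(n,k)=O_k(\log n)\}.$$

Grohe and Verbitsky \cite{GV} prove that $\lambda(k)\le4k+4$. Levet,
Rombach, and Sieger \cite{LRS} improve this to $3k+5$. If the rank is
unrestricted, then $k+1$ variables suffice and $k/2-O(1)$ are necessary, as
Kiefer and Neuen \cite{KN} show. The problem of closing the gap between $k$
and $3k$ is posed in \cite[Section 6]{LRS}, along with the problem of
improving the lower bound $k/2$ for logarithmic rank. We prove that
\begin{equation}\label{eq:main}
\tfrac94k-O(1)\ \le\ \lambda(k)\ \le\ (3-c)k+O(1)
\end{equation}
for an absolute constant $c>0$. We do not determine the optimal coefficient
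of $k$, and our $c$ is very small. Below the threshold we find the exact
order of the rank in two ranges:
\begin{align}
\D^m(n,k)&=\Theta_k(n)&&\text{if }\ k+O(1)\le m\le\tfrac32k-O(1),
\label{eq:lin}\\
\D^m(n,k)&=\Theta_k(\sqrt n)&&\text{if }\ 2k+O(1)\le m\le\tfrac94k-O(1).
\label{eq:root}
\end{align}

The main result is the upper bound in \eqref{eq:main}. The coefficient 3 has
a simple source. To halve a part of the graph lying between two separators,
Spoiler pebbles both of them and a third one in the middle. For strategies
that pebble whole bags this is optimal: Bodlaender and Hagerup \cite{BH}
show that tree decompositions of depth $o(\sqrt n)$ may need width $3k-1$.

We save pebbles in two steps. First, a long chain of well connected
separators contains one that is definable as a set from fewer parameters
than it has vertices. Second, a definable set either can be fixed pointwise
with a linear saving, by pebbles that may lie outside it, or contains large
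classes whose vertices can be permuted arbitrarily and need no pebbles. The
second step relies on adjacency being a binary relation. It also uses two
consequences of the classification of finite simple groups.

\medskip
\noindent\textbf{Related work.}
Definability of graphs of bounded treewidth with counting goes back to Grohe
and Mari\~no \cite{GM}. Pebbling a separator, comparing the numbers of flaps
of each type, and testing connectivity by halving are techniques from
\cite{CFI,Ver,GV}. Kiefer and Neuen \cite{KN2} save a constant fraction of
the pebbles when the parameter is the vertex cover number.
Lemma~\ref{lem:pair} is akin to Babai's Unaffected Stabilizer Lemma
\cite{Bab}, but puts no restriction on the degree. Its proof follows the
usual reduction to primitive and linear groups, which is used for closures
of permutation groups in \cite{OPVV,PSV}. Uncrossing a decomposition with a
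minimum separator is a standard device, see \cite{BD}. Our lower bounds use
a parity construction in the manner of Cai, F\"urer, and Immerman \cite{CFI},
the cops-and-robber view of it \cite{DR}, and the count of separators from
\cite{BH}. Our gadget differs from the usual one in that a parity is carried
by four vertices and takes three pebbles to fix.

Section~\ref{s:prel} collects definitions and cited facts.
Section~\ref{s:groups} studies the symmetries of a separator, and
Section~\ref{s:str} derives from them moves for Spoiler. The upper bounds
are proved in Section~\ref{s:tw} and the lower bounds in
Section~\ref{s:lower}.

\section{Preliminaries}\label{s:prel}

\subsection{Graphs}

For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ with a
neighbor in $C$. An \emph{$S$-flap} is the vertex set of a component of
$G-S$.

We write a \emph{separation} as a map $f:V(G)\to\{0,1,2\}$ such that no edge
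joins the values 0 and 2. Its \emph{separator} is $S(f)=f^{-1}(1)$ and its
\emph{order} is $|f|=|S(f)|$. Separations are compared pointwise. The
pointwise minimum and maximum of two separations are separations, and
\begin{equation}\label{eq:mod}
|f\wedge g|+|f\vee g|=|f|+|g|.
\end{equation}
Let $f\le g$. A \emph{piece between $f$ and $g$} is a component of the graph
induced on $\{v:f(v)=0,\ g(v)=2\}$. It is an $(S(f)\cup S(g))$-flap. A
\emph{band} of $(f,g)$ is a component of the graph induced on
$\{v:f(v)\ne g(v)\}$. Changing $f$ to $g$ on a union of bands yields a
separation.

A separation $h$ is \emph{minimum} for $(f,g)$ if it has the least order
subject to $f\le h\le g$. By Menger's theorem there are then $|h|$ disjoint
paths from $S(f)$ to $S(g)$. Along each of them, every minimum separation
reads $2,\dots,2,1,0,\dots,0$, with exactly one 1.

\subsection{Logic and games}

Let $G$ and $H$ have order $n$. In a round of the \emph{bijective $m$-pebble
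game}, Spoiler picks up one of $m$ pairs of pebbles, Duplicator names a
bijection $\sigma:V(G)\to V(H)$, and Spoiler places the pair on some $v$ and
$\sigma(v)$. A \emph{position} is the resulting partial map from $G$ to $H$.
Duplicator loses if it is not a partial isomorphism. A position is
\emph{$r$-safe} if she can survive $r$ further rounds from it.

\begin{proposition}[Hella \cite{Hel}]\label{prop:game}
A position is $r$-safe iff it preserves all formulas of $C^m$ of rank at
most $r$. For $r\ge1$, a graph $G$ is definable in $C^m$ with rank $r$ iff
the empty position is not $r$-safe for any $H\not\cong G$ of the same order.
\end{proposition}

Restrictions of an $r$-safe position $p$ are $r$-safe. If $|X|\le m$, we can
\emph{move $p$ to $X$}: there is an $(r-m)$-safe position with domain $X$
that agrees with $p$ on the common domain.

The \emph{width} of a formula is the largest number of free variables in a
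subformula. Renaming variables puts a formula of width $m$ into $C^m$.
Connectivity in a definable induced subgraph is expressed by halving, with
three variables besides the parameters and additional rank $O(\log n)$.

\subsection{Groups}

For a group $\Gamma$ and a tuple $t$, the pointwise stabilizer of $t$ is
denoted by $\Gamma_t$. We use the following facts about finite groups, for
which see \cite{DM}. The first two depend on the classification.
\begin{itemize}
\item A 6-transitive group on $A$ contains $\Alt(A)$.
\item The outer automorphism group of a simple group is solvable.
\item Let $N$ be a nonabelian minimal normal subgroup of a primitive group.
Its centralizer is trivial or is another minimal normal subgroup. The simple
factors of $N$ have an invariant partition into classes of a common size $d$
such that a point stabilizer in $N$ is a direct product over the classes, of
proper subgroups if $d=1$ and of full diagonal subgroups if $d>1$
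(O'Nan--Scott).
\end{itemize}

Fix $y\ge5$ such that $\Alt(y)$ is not a section of $\GL_{22}(\ell)$ for any
prime $\ell$. Such a $y$ exists. Indeed, for $p\in\{2,3\}$ different from
$\ell$, the $p$-subgroups of $\GL_{22}(\ell)$ are monomial over the
algebraic closure and so have bounded derived length. The derived lengths of
the Sylow $p$-subgroups of $\Alt(y)$ tend to infinity with $y$. We also fix
$j=84$.

\section{The symmetries of a separator}\label{s:groups}

\begin{lemma}\label{lem:pair}
Let $\phi$ be a homomorphism from a finite group $\Delta$ onto $T=\Alt(y)$.
\begin{enumerate}
\item If $\Delta$ acts faithfully on a finite set $V$, then
$\phi(\Delta_{uv})\ne T$ for some $u,v\in V$.
\item If $\Delta$ acts faithfully and irreducibly on a finite vector space
$W$ over a prime field, then $\phi(\Delta_w)\ne T$ for some $w\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subgroup \emph{full} if it maps onto $T$. A normal subgroup of a full
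group is full or lies in $\ker\phi$. The intersection of two full normal
subgroups is full, since it contains their commutator. Part 1 implies that
some 2-element subset of $V$ has a non-full setwise stabilizer; call such a
subset a \emph{witness}. We use induction on $|\Delta|$. For a given order
we first prove Part 1, by induction on $|V|$, and then Part 2.

\step{Part 1.}
The kernel of the action on some orbit is not full, so we may assume that
$\Delta$ is transitive. Suppose that it has a nontrivial block system, with
kernel $N$. If $N$ is not full, apply induction to the action on the blocks.
If $N$ is full, then its kernel on some block $\Sigma$ is not full. Hence
the kernel on $\Sigma$ of the setwise stabilizer of $\Sigma$ is not full
either, and we apply induction to the action of this stabilizer on $\Sigma$.

Now let $\Delta$ be primitive and $u\in V$. If there is an abelian minimal
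normal subgroup, apply Part 2 to the action of $\Delta_u$ on it. Suppose
next that a minimal normal subgroup $N$ is full. Exactly one of its simple
factors lies outside $\ker\phi$, so $N\cong T$. We may assume that
$\Delta_u$ is full, which forces $N_u=1$. For $1\ne x\in N$ and $v=u^x$, the
group $\Delta_{uv}$ centralizes $x$ and is therefore not full.

In the remaining case take a minimal normal subgroup $N$. Neither $N$ nor
its centralizer is full. By solvability of outer automorphism groups, $\phi$
factors through the action on the simple factors of $N$. We will take
$v=u^x$ with $x\in N$. Then $\Delta_{uv}$ preserves $N_u$ and the coset
$N_ux$ under conjugation. Let $d$ be the class size in the O'Nan--Scott
theorem. If $d\le4$, then $\phi$ even factors through the action on the
classes. Choose a witness for this action, and choose $x$ whose components
lie outside $N_u$ in exactly these two classes. If $d\ge5$, choose a witness
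for the action on the factors, and choose $x$ nontrivial in exactly these
two factors. Then $x$ is the only element of $N_ux$ with at most two
nontrivial coordinates. In both cases $\Delta_{uv}$ stabilizes the witness.

\step{Part 2.}
Suppose that $\Delta$ permutes the summands of a nontrivial decomposition
$W=\bigoplus W_i$. If the kernel of this action is not full, let $w$ be the
sum of nonzero vectors from the two summands of a witness. Otherwise, as for
blocks above, induction applies to the stabilizer of some $W_i$ acting on
$W_i$.

So, by Clifford's theorem, we may assume that every normal subgroup acts
homogeneously. In particular, abelian normal subgroups are cyclic. Let $N$
be the least full normal subgroup; it is perfect. Let $L$ be minimal among
the normal subgroups of $\Delta$ not centralized by $N$. Then $L$ is not
cyclic and hence not abelian. The three subgroups lemma gives
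$L=[L,N]\le N$. Thus every normal subgroup of $\Delta$ properly contained in
$L$ lies in the center $Z$ of $L$, and $L/Z$ is a chief factor.

Let $U\le W$ be an irreducible $L$-submodule and $\F$ its field of
endomorphisms. The group $L$ is faithful on $U$. For $0\ne w\in U$, the
group $\Delta_w$ stabilizes $U$ and acts on it semilinearly over $\F$.

\step{Case 1: $L/Z$ is abelian, of order $\ell^e$ with $\ell$ prime.}
The centralizer $C$ of $L/Z$ does not contain $N$. Hence $C$ is not full and
$e\ge23$. Representatives of the cosets of $Z$ are eigenvectors, with
distinct characters, for the conjugation action of $L$ on
$\mathrm{End}_\F(U)$. Therefore $\dim_\F U\ge\ell^{e/2}$. Since
$Z\le\F^*$ and $\ell$ divides $|Z|$, the group $L$ has $e+1$ generators and
order at most $|\F|^{e+1}$. So the stabilizer of $U$ induces at most
$|\F|^{(e+1)^2+1}<|U|^{1/4}$ maps on $U$.

A noncentral element of $L$ is conjugate to a different scalar multiple of
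itself, so it fixes at most $|U|^{1/2}$ vectors of $U$. If $g\notin C$
stabilizes $U$, then $[g,x]$ is noncentral for some $x\in L$, and it fixes
all vectors fixed by both $g$ and $g^x$. Thus $g$ fixes at most $|U|^{3/4}$
vectors. It follows that $\Delta_w\le C$ for some $w$.

In the other cases $L/Z$ is nonabelian, so $L$ is perfect and is a central
product of quasisimple groups $L_i$.

\step{Case 2: $L$ is full.}
Then $[\ker\phi,L]\le Z$, so $\ker\phi$ centralizes $L$. Suppose that
$\Delta_w$ is full for some $0\ne w\in U$. For each $x\in L$ there is
$g\in\ker\phi$ with $xg\in\Delta_w$, and $g$ acts on $U$ as a scalar. So $L$
stabilizes $\F w$ and is abelian, a contradiction.

\step{Case 3: $L/Z$ is nonabelian and $L$ is not full.}
The centralizer of $L$ is not full, so $\phi$ factors through the action on
the $L_i$. Let $\{L_1,L_2\}$ be a witness. We have $U=\bigotimes_\F U_i$,
where $U_i$ is an absolutely irreducible $\F L_i$-module of dimension at
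least 2. Take $w=w_{12}\otimes w_3\otimes\cdots\ne0$ with
$w_{12}\in U_1\otimes U_2$ of rank two. The $\F L_i$-module generated by $w$
is reducible exactly for $i=1,2$. Hence $\Delta_w$ stabilizes the witness.
\end{proof}

\begin{lemma}\label{lem:twins}
There is a constant $q\ge j$ with the following property. Let $F$ be a
graph, let $S\subseteq V(F)$ be partitioned into cells, and let $\Gamma$
consist of all automorphisms of $F$ that preserve every cell. Suppose that,
for every tuple $t$ of at most $j$ vertices of $F$, the group $\Gamma_t$ has
at most $|t|$ more orbits on $S$ than $\Gamma$ has. Let $A\subseteq S$ be an
orbit with $|A|\ge q$, and let $\mu\subseteq V(F)$. Then there is
$A'\subseteq A$ with $|A\setminus A'|\le|\mu|$ such that every permutation
of $A'$ extends to an automorphism fixing $\mu$ and $S\setminus A'$
pointwise.
\end{lemma}

\begin{proof}
For $|t|\le j$, the group $\Gamma_t$ has at most $|t|+1$ orbits on $A$.
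Taking $t$ inside $A$, we see that $\Gamma$ is 6-transitive on $A$ and so
induces at least $\Alt(A)$.

\step{Step 1: if $|t|\le12$, then $\Gamma_t$ has an orbit missing fewer than
128 points of $A$.}
Otherwise, as $q$ is large, its largest orbit and the complement of that
orbit both have at least 128 points. Seven suitable images of this orbit
under $\Gamma$ cut $A$ into 128 nonempty parts. The corresponding images of
$t$ form a tuple of length at most 84, a contradiction. Denote the
complement of the large orbit by $\supp(t)$. It can only grow when $t$ is
extended.

\step{Step 2: if $|t|\le2$, then the group induced by $\Gamma_t$ on $A$
contains $\Alt(A\setminus\supp(t))$.}
Start with $t'=t$. While $\Gamma_{t'}$ is not 6-transitive on its large
orbit, append $i\le5$ points of that orbit whose stabilizer splits it into
at least $i+2$ orbits. This increases the number of orbits on $A$ minus
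$|t'|$, a quantity that starts at $-1$ or more and never exceeds 1. So we
stop with $|t'|\le12$. Let $B$ be the final large orbit. The pointwise
stabilizer of $A\setminus B$ in $\Gamma_{t'}$ is normal of bounded index and
hence still induces $\Alt(B)$. The conjugates of $\Alt(B)$ under $\Gamma_t$
generate $\Alt(A\setminus\supp(t))$.

\step{Step 3: if $|t|\le2$, then $|\supp(t,u)\setminus\supp(t)|\le1$ for
every vertex $u$.}
Otherwise Step 2 gives $2|t|+2$ images of this difference under $\Gamma_t$,
arranged in mutually disjoint couples, the two sets of a couple sharing one
point. Together with $t$, the corresponding images of $u$ form a tuple of
length $3|t|+2$ whose stabilizer has at least $3|t|+4$ orbits on $A$. This
is a contradiction.

\step{Step 4: $\supp(u,v)=\supp(u)\cup\supp(v)$.}
By Step 3, a counterexample has $\supp(u)=\supp(v)=X$ for some $X$. Consider
only vertices with support $X$, and label a pair of them by the point of
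$\supp(u,v)\setminus X$, if there is one. For each $v$, all
$N=|A\setminus X|$ labels occur on the same number $d(v)$ of pairs
containing $v$. Choose $v$ with $d=d(v)>0$ maximum. If $vu$ and $vw$ have
different labels, then $uw$ has one of these two labels, by Step 3 applied
to $t=(u,w)$. There are $N(N-1)d^2/2$ such pairs $uw$ on $Nd$ vertices. So
some $u$ lies in at least $(N-1)d/2>d$ pairs labeled like $vu$, which
contradicts the choice of $v$.

\step{Step 5: transpositions.}
Let $V_a=\{v:\supp(v)=\{a\}\}$. For $Y\subseteq A$ of size $y$, consider the
group of those elements of $\Gamma$ that act on $A$ as members of $\Alt(Y)$.
It acts on the vertices outside $\bigcup_{a\in Y}V_a$. By Steps 2 and 4, the
stabilizer of any two of them maps onto $\Alt(Y)$. By Lemma~\ref{lem:pair},
so does the kernel of this action. Thus every even permutation of $Y$ is
induced by an automorphism that moves only vertices of
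$\bigcup_{a\in Y}V_a$.

Given distinct $a,b\in A$, take such a $Y$ containing them and such an
automorphism $g$ inducing $(a\,b)(a'\,b')$. Let $\tau$ agree with $g$ on
$V_a\cup V_b$ and fix all other vertices. To see that $\tau$ is an
automorphism, it suffices to consider $u\in V_a\cup V_b$ and $v\in V_e$ with
$e\in Y\setminus\{a,b\}$. Using another $y$-element set, we find an
automorphism $g'$ that fixes $V_a\cup V_b$ pointwise and takes $e$ out of
$Y$. Then $g$ fixes $v^{g'}$. So the pairs $(u,v)$, $(u,v^{g'})$,
$(u^g,v^{g'})$, and $(u^g,v)$ are all edges or all non-edges, as required.

Finally, $V_a\cap S=\{a\}$, since any other vertex of $V_a\cap S$ would on
its own create two new orbits on $S$. We can therefore take
$A'=A\setminus\bigcup_{v\in\mu}\supp(v)$.
\end{proof}

\section{Spoiler's strategy on definable separators}\label{s:str}

Fix graphs $G$ and $H$ of order $n$, an integer $k$, and a \emph{budget}
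$b\ge k$. The game is played with $m=b+O(1)$ pebbles, where the absolute
constant is large enough for all the $O(1)$ terms below. The formulas we use
have width at most $m$ and rank at most some $r_0=O(k+\log n)$. We call them
\emph{short}, and we always assume that $r\ge r_0$.

\begin{definition}
A connected set $C\subseteq V(G)$ is \emph{$r$-solved} if the following
holds for every $\mu\subseteq C$ with $1\le|\mu|\le j$. Each $r$-safe
position $p$ with domain $N(C)\cup\mu$ extends to an isomorphism from
$G[C\cup N(C)]$ onto $H[C'\cup p(N(C))]$, where $C'$ is a $p(N(C))$-flap.
The vertices of $\mu$ are called \emph{marks}.
\end{definition}

\begin{lemma}\label{lem:match}
Let $p$ be an $(r+1)$-safe position with at least four unused pebbles, whose
domain contains $S$. Let $U$ be a union of $r$-solved $S$-flaps that is
defined by a short formula with parameters in the domain of $p$. Let $U'$ be
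the set defined in $H$ by this formula from the corresponding parameters.
Let $\mu\subseteq S\cup U$ consist of at most $j$ pebbled vertices. Then
$U'$ is a union of $p(S)$-flaps, and some isomorphism from $G[S\cup U]$ onto
$H[p(S)\cup U']$ agrees with $p$ on $S\cup\mu$.
\end{lemma}

\begin{proof}
Take a bijection $\sigma$ such that all positions $p\cup\{(v,\sigma(v))\}$
are $r$-safe. Then $\sigma(U)=U'$. Let $v$ lie in a flap $C\subseteq U$.
With $v$ as the only mark, we obtain a copy $C'$ of $C$ containing
$\sigma(v)$. It avoids $p(S)$, because the position preserves connectivity
in $G-N(C)$. So $C'$ is a $p(S)$-flap, and it has the same isomorphism type
over the separator as $C$.

If $C$ meets $\mu$, then $\sigma(C)=C'$ by preservation of connectivity, and
we use the isomorphism provided for the marks $\mu\cap C$. On the other
flaps, $\sigma$ matches the vertices lying in flaps of any given type. So
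both graphs have equally many remaining flaps of each type, and we pair them
up.
\end{proof}

\begin{lemma}\label{lem:plain}
Let $C$ be connected, $X\subseteq C$, and $|N(C)\cup X|\le b$. If all
components of $C\setminus X$ are $r$-solved, then $C$ is
$(r+O(m))$-solved.
\end{lemma}

\begin{proof}
Extend the given position to $X$. Apply Lemma~\ref{lem:match} to
$S=N(C)\cup X$ and $U=C\setminus X$, which is definable from $S$ and a mark.
\end{proof}

\begin{definition}
A separation $f$ with $|f|\le k$ is \emph{tame} if $S(f)$ is defined by a
formula of width $k+O(1)$ and rank $O(k+\log n)$ from at most $0.99k+3$
parameters, at most two of which lie outside $S(f)$.
\end{definition}

Every separation of order at most $0.99k$ is tame. The next lemma is where
pebbles are saved.

\begin{lemma}\label{lem:save}
There is a constant $c>0$ such that the following holds for large $k$ and
$b=(3-c)k$. Let $f\le g\le h$ be tame, and let $C$ be a piece between $f$
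and $h$. If all components of $C\setminus S(g)$ are $r$-solved, then $C$ is
$(r+O(m))$-solved.
\end{lemma}

\begin{proof}
Take $c=10^{-3}/(q(j+1))$. Put $L=S(f)$, $M=S(g)$, and $R=S(h)$; note that
$L\cap R\subseteq M$. By Lemma~\ref{lem:plain} we may assume that
$|L\cup M\cup R|>(3-c)k$, whence $|L\cap M|\le ck$. Let $\mu\subseteq C$ be
the set of marks. Let $P$ consist of $\mu$, $L\cap M$, $M\cap R$, and the
parameters of the three separators. The set $S_0=(L\cup M)\setminus P$ has
size at least
$$(3-c)k-k-2\cdot0.99k-ck-O(1)\ \ge\ 0.01k.$$

Each component of $C\setminus M$ has its neighborhood inside $L\cup M$ or
inside $M\cup R$. Let $U_1$ be the union of those of the first kind and
$U_2$ the union of the rest. The sets $L,M,R,U_1,U_2$ are defined from $P$
by short formulas. Let $F=G[L\cup M\cup U_1]$.

\step{Choosing the vertices to be left unpebbled.}
Partition $L\cup M$ into $L\cap S_0$, $M\cap S_0$, and singletons. At each
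stage let $\Gamma$ be the group of automorphisms of $F$ that preserve all
current cells. First replace the cells by the orbits of $\Gamma$. Then,
whenever $t$ is a tuple of at most $j$ vertices of $F$ such that $\Gamma_t$
has at least $|t|+1$ more orbits on $L\cup M$ than $\Gamma$, record $t$ and
replace the cells by the orbits of $\Gamma_t$. Stop when no such $t$ exists,
or when the number of cells in $S_0$ exceeds the total length of the
recorded tuples by at least $ck$. Each step raises this excess. So the total
length is at most $j(ck+1)$, and the same bound holds for the set $J$ of
recorded vertices.

We claim that there is $W\subseteq S_0$ with $|W|\ge|J|+ck$ such that
\begin{itemize}
\item[($*$)] every permutation of $W$ that preserves the cells extends to an
automorphism of $F$ fixing $(L\cup M)\setminus W$ and the marks in $F$.
\end{itemize}
If the excess has reached $ck$, let $W$ contain one vertex from each cell in
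$S_0$. Otherwise Lemma~\ref{lem:twins} applies, and we let $W$ be the union
of the sets $A'$ over all cells $A$ of size at least $q$. There are at most
$(j+1)ck+j$ cells in $S_0$, and $W$ misses at most $q$ vertices of each.
Hence $|W|\ge0.009k-O(1)\ge|J|+ck$.

\step{The moves.}
Extend the given position on $N(C)\cup\mu$ to a position $p_0$ on
$L\cup R\cup P\cup J$. Move $p_0$ to a position $p_1$ on
$((L\cup M)\setminus W)\cup R\cup P\cup J$. Move $p_1$ to a position $p_2$
on $M\cup R\cup P\cup J$. For $i=0,1,2$, also move $p_i$ to a position
$p'_i$ on $L\cup M\cup P\cup J$. The domain of $p_1$ has size at most
$3k-|W|+|J|+O(1)$, and the other domains have size at most $2.99k+|J|+O(1)$.
So there are enough pebbles. If the given position is $(r+4m+1)$-safe, all
six positions are $(r+1)$-safe.

They agree on $P\cup J$. In particular, they determine the same sets
$L',M',R',U'_1,U'_2$ in $H$, and the same graph $F'=H[L'\cup M'\cup U'_1]$.

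The three positions $p'_i$ map each cell onto the same set. This holds for
the initial cells. Suppose that it holds before the refinement by a tuple
$t$, where $t$ is empty in the first refinement. By Lemma~\ref{lem:match}
with the marks $t$, each $p'_i$ agrees on $L\cup M$ and on $t$ with an
isomorphism from $F$ onto $F'$. Any two of these isomorphisms differ by an
element of $\Gamma_t$, which preserves the new cells. Note that only one
recorded tuple is marked at a time.

\step{The isomorphism.}
By Lemma~\ref{lem:match}, there is an isomorphism $\psi:F\to F'$ that agrees
with $p'_1$ on $L\cup M$ and on the marks in $F$. It agrees with $p_0$ on
$L\setminus W$ and with $p_2$ on $M\setminus W$. By the preceding paragraph,
it maps each cell in $L$ onto the same set as $p_0$ does, and each cell in
$M$ onto the same set as $p_2$ does. By ($*$), we can modify $\psi$ so that
it agrees with $p_0$ on all of $L$ and with $p_2$ on all of $M$, without
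changing it on the marks.

Lemma~\ref{lem:match} applied to $p_2$ gives an isomorphism from
$G[M\cup R\cup U_2]$ onto $H[M'\cup R'\cup U'_2]$ that agrees with $p_2$ on
$M\cup R$ and on the marks in its domain. Its union with $\psi$ is a
bijection that agrees with $p_0$ on $L\cup R\cup\mu$. In both graphs, the
only edges not covered by one of the two isomorphisms join the first
separator to the third, and these are preserved by $p_0$. So the union is an
isomorphism. It maps $C$ onto an $(L'\cup R')$-flap, and its restriction to
$C\cup N(C)$ is as required.
\end{proof}

\section{Application to graphs of bounded treewidth}\label{s:tw}

Let $f_0\le f_1\le\cdots$ be separations of order at most $k$. Call an
interval $[a,a']$ \emph{thin} if every band of $(f_a,f_{a'})$ contains at
most $k/10$ vertices of $S(f_i)$ for each $i\in[a,a']$. Call it
\emph{thick} otherwise.

\begin{lemma}\label{lem:tame}
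There is a number $w(k)$ with the following property. Among any $w(k)$
consecutive thick intervals, some consecutive ones have a union $[a,a']$
such that $(f_a,f_{a'})$ has a tame minimum separation.
\end{lemma}

\begin{proof}
We use the following observation twice. Suppose that a quantity attached to
intervals is monotone under inclusion and can change at most $d$ times along
a nested sequence. Then a run of $e^{d+1}$ intervals contains a subrun that
splits into $e$ equal parts, each having the same value as the subrun.
Indeed, we can keep descending into a part with a different value.

Apply this to the order of a minimum separation. We obtain $[a,a']$, split
into as many parts as we wish, such that this order has the same value $s$
for the whole and for every part. If $s\le0.99k$, we are done. Otherwise fix
$s$ disjoint paths from $S(f_a)$ to $S(f_{a'})$, and choose a minimum
separation in every second part. All of these are minimum for
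$(f_a,f_{a'})$, and any two of them enclose a thick interval.

For two of them, $h\le h'$, each path either meets no band of $(h,h')$, or
meets exactly one, in its segment from $S(h)$ to $S(h')$. Meeting a common
band is a relation on the paths that is monotone in the interval. By the
observation, there are minimum separations $h_0\le\dots\le h_{2e}$, where
$e=2k+1$, such that every pair $(h_{i-1},h_i)$ encloses a thick interval and
has the same relation as $(h_0,h_{2e})$.

For $i\in[a,a']$, the set $S(f_i)$ has at most $k$ vertices and meets all
$s>0.99k$ paths. A band witnessing thickness therefore meets at least
$0.09k$ paths. So the relation has a class $\mathcal Q$ with
$|\mathcal Q|\ge0.09k$. Let $U$ be its band for $(h_0,h_{2e})$, and let
$U_i\subseteq U$ be its band for $(h_{i-1},h_i)$. Every vertex lies in at
most two of the sets $U_i$, and $S(h_i)\cap U$ consists of one vertex from
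each path in $\mathcal Q$. Put $P=S(h_e)\setminus U$. Let $z_1,z,z_2$ be the
vertices of one path of $\mathcal Q$ that lie in
$S(h_0),S(h_e),S(h_{2e})$, respectively.

Every path from $z_1$ to $z$ in $G-P$ meets each of $U_1,\dots,U_e$. To see
this, cut the path at its first vertex in $S(h_e)$, and take the longest
final segment inside $U$. This segment starts at $z_1$, or right after a
vertex $v\notin U$ with $h_0(v)=h_e(v)=2$. Thus $h_0\ge1$ at its start and
$h_e=1$ at its end, so it meets $S(h_i)\cap U\subseteq U_i$ for
$1\le i\le e$. Symmetrically, every path from $z_2$ to $z$ in $G-P$ meets
each of $U_{e+1},\dots,U_{2e}$.

Let $\mathcal Z$ be the family of sets $Z\subseteq V(G)\setminus P$ such
that $|Z|=|\mathcal Q|$, $z\in Z$, and $z_1,z_2$ lie in different
$(P\cup Z)$-flaps $K_1(Z),K_2(Z)$, both adjacent to $z$. It contains
$S(h_e)\cap U$. Any $Z\in\mathcal Z$ misses some $U_i$ with $i\le e$ and
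some $U_{i'}$ with $i'>e$. By the preceding paragraph,
$U_i\subseteq K_1(Z)$ and $U_{i'}\subseteq K_2(Z)$. So $Z$ consists of one
vertex from each path of $\mathcal Q$, lying strictly between $U_i$ and
$U_{i'}$. In particular, $U_1\subseteq K_1(Z)$, $U_{2e}\subseteq K_2(Z)$,
and $Z=N(K_1(Z))\setminus P$.

Define $h_Z$ to be $h_e$ outside $U$. On $U$, let it be 2 on $K_1(Z)$, 1 on
$Z$, and 0 elsewhere. Then $h_0\le h_Z\le h_{2e}$. Since $h_0=h_{2e}$ on
$N(U)$, the map $h_Z$ is a separation. It is minimum, with separator
$P\cup Z$.

For $Z,Z'\in\mathcal Z$, the separation $h_Z\wedge h_{Z'}$ is minimum by
\eqref{eq:mod}. Its separator is $P\cup Z''$ with $Z''\in\mathcal Z$, the
path through $z$ witnessing adjacency, and
$K_1(Z'')\subseteq K_1(Z)\cap K_1(Z')$. Hence there is a unique
$Z\in\mathcal Z$ for which $|K_1(Z)|$ takes its least value $n_0$. The set
$P\cup Z$ is defined by the formula
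$$x\in P,\ \text{ or }\ x\in Z'\text{ for some }Z'\in\mathcal Z
\text{ with }|K_1(Z')|=n_0.$$
This formula has width $s+O(1)$ and rank $O(k+\log n)$. Its parameters are
$P,z_1,z,z_2$, at most $0.91k+3$ in all. So $h_Z$ is tame.
\end{proof}

\begin{theorem}\label{thm:upper}
There is a constant $c>0$ such that $\lambda(k)\le(3-c)k+O(1)$.
\end{theorem}

\begin{proof}
We may assume that $k$ is large and that $G$ has a tree decomposition with
bags of size at most $k$. Take $c$ and $b$ from Lemma~\ref{lem:save}. To
\emph{split} a connected set is to replace it by the components in
Lemma~\ref{lem:plain} or Lemma~\ref{lem:save}. We will show that each
component of $G$ is exhausted by splits nested to depth $O_k(\log n)$. It is
then $O_k(\log n)$-solved, and Lemma~\ref{lem:match} with $S=\emptyset$,
together with Proposition~\ref{prop:game}, gives the theorem.

Let $C^+$ be the graph $G[C\cup N(C)]$ with $N(C)$ made into a clique. Call
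a connected set $C$ \emph{rooted} if $C^+$ has a tree decomposition with
bags of size at most $k$. The components of $G$ are rooted. We describe how
to reduce a rooted set $C$ to rooted sets of size at most $|C|/2$.

\step{The first chain.}
In the decomposition of $C^+$, take a path from a bag containing $N(C)$ to a
bag whose removal leaves components of $C$ of size at most $|C|/2$. Remove
all bags of this path from $C$, and call the remaining components
\emph{hanging}. Each hanging component is rooted, has size at most $|C|/2$,
and has its neighborhood in a bag of the path.

Let $f_0$ be 0 on $C$, 1 on $N(C)$, and 2 elsewhere. Walking along the path
gives a chain $f_0\le\dots\le f_l\equiv2$ of separations whose separators
lie in its bags. In each step, one vertex enters or leaves the separator, or
one hanging component changes from 0 to 2. Single steps are thin. Cut
$[0,l]$ greedily into minimal thick intervals and a thin remainder. Each of
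these thick intervals is the union of two thin ones, the second being a
single step.

\step{The second chain.}
Replace each of these thin intervals $[a,a']$ by at most $2k+1$ steps, in
which the bands of $(f_a,f_{a'})$ are switched from $f_a$ to $f_{a'}$. First
switch all bands that miss both separators. Then switch the other bands $Q$
one at a time, in increasing order of $|Q\cap S(f_{a'})|-|Q\cap S(f_a)|$. By
convexity, the order stays at most $k$. In each step, at most $k/10$
vertices enter the separator and at most $k/10$ leave it.

Now group the thick intervals into runs of $w(k)$, and apply
Lemma~\ref{lem:tame} to each complete run. It gives an interval $[a,a']$ and
a tame separation $h$. Let $g_0=f_a,\dots,g_d=f_{a'}$ be the corresponding
part of the chain just constructed. Replace it by
$$g_0\wedge h,\ \dots,\ g_d\wedge h=h=g_0\vee h,\ \dots,\ g_d\vee h.$$
By \eqref{eq:mod} and the minimality of $h$, the orders remain at most $k$.
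In a step of the first half at most $k/10$ vertices leave the separator, and
in a step of the second half at most $k/10$ enter it. The resulting second
chain has two properties. Any two consecutive separators have at most $1.1k$
vertices together, and every stretch without a tame member has length
$O_k(1)$.

\step{The splits.}
The set $C$ is a piece between the ends of the second chain. A piece between
any two members can be split at a member next to one of them, by
Lemma~\ref{lem:plain}, because at most $2.1k$ vertices are involved. After
$O_k(1)$ such splits, we are left with pieces between consecutive members
and pieces between tame members.

Let $E$ be a piece between tame members. Take the last tame member $g$ with
$|E\cap g^{-1}(2)|\le|E|/2$, and the next tame member $g'$. Split at $g$ and
then at $g'$, using Lemma~\ref{lem:save}. Each resulting set is either a
piece between tame members of size at most $|E|/2$, or a piece between $g$
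and $g'$. The latter is reduced by $O_k(1)$ further splits to pieces between
consecutive members.

Let $E$ be a piece between consecutive members. Then $|N(E)|\le1.1k$, and
$E$ lies in a band of a thin interval of the first chain. We halve $E$ in
the same way along that interval, now splitting at the sets $E\cap S(f_i)$.
At most three of these sets are involved at a time, so
Lemma~\ref{lem:plain} applies with at most $1.4k$ vertices. In the end we
reach sets that lie within a single step of the first chain. Each of them is
a hanging component $D$, or a component $D'$ of $D\setminus S(h)$ for the
tame separation $h$ inserted at that place.

Such a $D'$ is rooted. Indeed, assume that $h=0$ on $D'$, the case $h=2$
being symmetric. Take $|h|$ disjoint paths from $S(f_a)$ to $S(f_{a'})$,
where $[a,a']$ is the interval for which $h$ is minimum. They start outside
$D$. From each vertex of $S(h)\cap D$, follow its path backwards until it
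first reaches $N(D)$. The vertices passed have $h=2$ and so lie outside
$D'\cup N(D')$. Contracting these subpaths shows that $(D')^+$ is a minor of
$D^+$.

Along any branch of the whole recursion, within every $O_k(1)$ splits either
the current set is halved, or a rooted set is reached that has at most half
the size of the previous one. The depth is therefore $O_k(\log n)$.
\end{proof}

\begin{proposition}\label{prop:easy}
We have $\D^m(n,k)=O_k(n)$ for $m\ge k+O(1)$, and $\D^m(n,k)=O_k(\sqrt n)$
for $m\ge2k+O(1)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:plain} at the successive bags of a rooted tree
decomposition. A graph of treewidth $k$ has one of width $k$ and depth
$O(n)$, and also one of width $2k$ and depth $O_k(\sqrt n)$ \cite{BH}.
\end{proof}

\section{Lower bounds}\label{s:lower}

Let $\mathcal E$ be the space of $4\times4$ matrices over $\F_2$ with zero
row and column sums. A pair $(\alpha,\beta)\in S_4\times S_4$ acts on it by
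permuting rows and columns. We write $\pty\alpha\in\F_2$ for the parity of
$\alpha$, and $[4]$ for $\{1,2,3,4\}$.

\begin{lemma}\label{lem:odd}
Every $u\in\mathcal E$ is fixed by a pair of odd permutations.
\end{lemma}

\begin{proof}
If $u$ has two equal rows and two equal columns, swap both. Otherwise, by
symmetry, we may assume that the rows are distinct. They are even subsets of
$[4]$ with zero sum, so they form an affine plane in the 3-dimensional space
of even subsets. After renumbering the columns, they are the even sets that
meet $\{1\}$ with a given parity, or those that meet $\{1,2\}$ with a given
parity. In the first case, the column permutation $(2\,3)$ induces a
transposition of the rows. In the second case, $(1\,3\,2\,4)$ induces a
transposition or a 4-cycle.
\end{proof}

For $\pi\in S_4$ and $a\in[4]$, let $w(\pi,a)\in\mathcal E$ have a 1 at
$(a',b')$ iff $a'\ne a$, $b'\ne\pi(a)$, and $b'\ne\pi(a')$. This matrix
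determines $\pi$, and
$(\alpha,\beta)w(\pi,a)=w(\beta\pi\alpha^{-1},\alpha(a))$.

\begin{definition}
The \emph{gadget of charge $\gamma\in\F_2$} has four terminal sets: copies
$A,B$ of $[4]$ and copies $Y,Y'$ of $\F_2$. Its interior consists of
\begin{itemize}
\item \emph{entry vertices} $(a,b,\epsilon)\in[4]^2\times\F_2$, adjacent to
$a\in A$ and $b\in B$;
\item \emph{matrix vertices} $(u,\delta,\delta')\in\mathcal E\times\F_2^2$,
adjacent to $\delta\in Y$, to $\delta'\in Y'$, and to all $(a,b,u_{ab})$.
\end{itemize}
In addition, $(u,\delta,\delta')$ is adjacent to
$(u+w(\pi,a),\delta,\delta')$ whenever $\pty\pi=\delta+\delta'+\gamma$.
\end{definition}

Let $\alpha,\beta\in S_4$, $s,s'\in\F_2$, and $\tau\in\mathcal E$. Consider
the map that acts on the terminal sets by $\alpha,\beta,+s,+s'$, and on the
interior by
\begin{align*}
(a,b,\epsilon)&\mapsto
(\alpha(a),\beta(b),\epsilon+\tau_{\alpha(a)\beta(b)}),\\
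(u,\delta,\delta')&\mapsto((\alpha,\beta)u+\tau,\ \delta+s,\ \delta'+s').
\end{align*}
It is an isomorphism from the gadget of charge $\gamma$ to that of charge
$\gamma'$ iff
\begin{equation}\label{eq:parity}
\pty\alpha+\pty\beta+s+s'=\gamma+\gamma'.
\end{equation}
Conversely, an isomorphism that preserves the six kinds of vertices has this
form. Indeed, it permutes the pairs of entry vertices according to $\alpha$
and $\beta$, and a matrix vertex is determined by its neighbors of the other
kinds.

\begin{theorem}\label{thm:lower}
Let $t=\lfloor(k-2088)/4\rfloor\ge1$. For $n$ large with respect to $k$,
$$\D^{6t}(n,k)=\Omega(n/k^2)\quad\text{and}\quad
\D^{9t-1}(n,k)=\Omega(\sqrt n/k).$$
Both bounds are attained on graphs of pathwidth at most $k$ whose degree is
bounded by an absolute constant.
\end{theorem}

\begin{proof}
\step{The graphs.}
Arrange gadgets in $t$ rows and $N$ columns. Identify the set $B$ of each
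gadget with the set $A$ of its right neighbor, and its set $Y'$ with the set
$Y$ of its lower neighbor. In $G$ all charges are 0. In $H$ one gadget of
the middle column has charge 1.

Color each vertex by its kind and by the coordinates of its gadget or
terminal set modulo 3. In the terminal sets on the boundary, let the color
also include the element of $[4]$ or $\F_2$. Encode these $O(1)$ colors by
attaching different positive numbers of leaves. In what follows, leaves move
with the vertex they are attached to, and a pebble on a leaf counts as a
pebble on that vertex.

An isomorphism from $G$ to $H$ would permute the interiors of the gadgets,
which are connected, and preserve the oriented grid. So it would preserve
every gadget and fix the boundary terminals. Summing \eqref{eq:parity} over
all gadgets shows that $G\not\cong H$.

A gadget has 2092 vertices. Scan the gadgets column by column, keeping the
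current gadget, one 4-element terminal set in each other row, and one leaf
at a time. This gives pathwidth at most $4t+2088\le k$. The order is
$O(tN)$, and it can be increased by adding isolated vertices.

\step{Moving the charge.}
Partition the vertices into \emph{tiles}, each consisting of the interior of
a gadget and its sets $B$ and $Y'$. The remaining boundary sets join the
adjacent tile. A column is \emph{free} if its tiles carry no pebbles.
Duplicator maintains a free column $z$, a version $G^*$ of $G$ with a single
charge placed in column $z$, and an isomorphism $\eta:G^*\to H$ that
preserves the tiles and extends the position. Since $G$ and $G^*$ agree on
the pebbled vertices, she does not lose while this invariant holds.

She can move the charge within a free column by flipping the sets $Y$. She
can also move it to another free column along any row that has at most two
pebbles in the tiles strictly between these columns. To do so, she applies
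odd permutations to all 4-element terminal sets on the way, with $s=s'=0$.
By \eqref{eq:parity}, only the charges at the two ends change. The pebbled
vertices are kept fixed as follows.

Suppose that both pebbles are on matrix vertices of one gadget, with
matrices $u$ and $u'$. There she takes $(\alpha,\beta)$ from
Lemma~\ref{lem:odd} for $u+u'$, and $\tau=u+(\alpha,\beta)u$. In every other
case, the pebbled terminal and entry vertices name at most two elements of
each 4-element set, and she takes transpositions fixing those elements. She
sets $\tau=u+(\alpha,\beta)u$ in a gadget with a pebbled matrix $u$, and
$\tau=0$ in the other gadgets. A pebbled entry vertex is then fixed, because
$\tau_{ab}=0$ whenever $a$ and $b$ are fixed.

A \emph{block} is a maximal interval of non-free columns; with $m$ pebbles
it has length at most $m$. A \emph{wall} is a block with at least three
pebbles in every row. We have shown that the charge can be moved between any
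two free columns with no wall between them.

In each round, for every tile on which the new pebble might land, Duplicator
chooses a column that is reachable before the pebble lands and free
afterwards. On that tile she uses the correspondingly updated $\eta$. As all
these isomorphisms preserve the tiles, this defines a bijection. It remains
to choose the columns for $r$ rounds, starting in the middle.

\step{Case 1: $m=6t$.}
Before the pebble lands there is at most one wall. On a side of $z$ without
a wall, there is a column within distance $m$ of $z$ that will be free.
Thus $N=O(rm)$ suffices, and $n=O(k^2r)$.

\step{Case 2: $m=9t-1$.}
There are never three walls. Let $I$ be the maximal interval around $z$ that
meets no wall, and put $d=(r+1)m$. Duplicator ensures that, after $i$
rounds, either some side of $z$ has no wall or $|I|\ge d-im$. Picking up a
pebble preserves this condition. Let $X$ be the block that will contain the
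new pebble. All other blocks are unchanged by its landing.

Suppose that both sides of $z$ have walls. Then $|I|>m$, so the two walls
cannot merge. No third wall can appear, and therefore $I$ loses at most $m$
columns. She stays at $z$ or, if $z\in X$, moves to a column of $I$ next to
$X$.

Suppose that one side, say the right one, has no wall. If $X$ meets
$[z,z+d]$, she moves to the column just to the right of $X$, which again has
no wall on its right. Otherwise she stays, and the new $I$ contains
$[z,z+d]$.

Each move has length at most $d+m$. Thus $N=O(r^2m)$ suffices, and
$n=O(k^2r^2)$.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} give \eqref{eq:main}.
Theorem~\ref{thm:lower} and Proposition~\ref{prop:easy} give \eqref{eq:lin}
and \eqref{eq:root}.

\begin{thebibliography}{99}
\bibitem{Bab} L.~Babai. Graph isomorphism in quasipolynomial time.
\emph{Proc.\ STOC}, 2016.
\bibitem{BD} P.~Bellenbaum and R.~Diestel. Two short proofs concerning
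tree-decompositions. \emph{Combin.\ Probab.\ Comput.} 11, 2002.
\bibitem{BH} H.~L.~Bodlaender and T.~Hagerup. Tree decompositions of small
diameter. \emph{Proc.\ MFCS}, 1998.
\bibitem{CFI} J.-Y.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound
on the number of variables for graph identification. \emph{Combinatorica}
12, 1992.
\bibitem{DR} A.~Dawar and D.~Richerby. The power of counting logics on
restricted classes of finite structures. \emph{Proc.\ CSL}, 2007.
\bibitem{DM} J.~D.~Dixon and B.~Mortimer. \emph{Permutation Groups}.
Springer, 1996.
\bibitem{GM} M.~Grohe and J.~Mari\~no. Definability and descriptive
complexity on databases of bounded tree-width. \emph{Proc.\ ICDT}, 1999.
\bibitem{GV} M.~Grohe and O.~Verbitsky. Testing graph isomorphism in
parallel by playing a game. \emph{Proc.\ ICALP}, 2006.
\bibitem{Hel} L.~Hella. Logical hierarchies in PTIME. \emph{Inform.\ and
Comput.} 129, 1996.
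\bibitem{KN} S.~Kiefer and D.~Neuen. The power of the Weisfeiler--Leman
algorithm to decompose graphs. arXiv:1908.05268.
\bibitem{KN2} S.~Kiefer and D.~Neuen. Bounding the Weisfeiler--Leman
dimension via a depth analysis of I/R-trees. arXiv:2402.03274.
\bibitem{LRS} M.~Levet, P.~Rombach, and N.~Sieger. Logarithmic
Weisfeiler--Leman and treewidth. arXiv:2303.07985.
\bibitem{OPVV} E.~A.~O'Brien, I.~Ponomarenko, A.~V.~Vasil'ev, and E.~Vdovin.
The 3-closure of a solvable permutation group is solvable. arXiv:2012.14166.
\bibitem{PSV} I.~Ponomarenko, S.~V.~Skresanov, and A.~V.~Vasil'ev. Closures
of permutation groups with restricted nonabelian composition factors.
arXiv:2406.03780.
\bibitem{Ver} O.~Verbitsky. The first order definability of graphs with
separators via the Ehrenfeucht game. \emph{Theoret.\ Comput.\ Sci.} 343,
2005.
\end{thebibliography}

\end{document}
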